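\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
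\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\mint{\Xint-}

\title{Schauder estimates at nearly linear growth by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J60}
\keywords{Schauder estimates, nonuniform ellipticity, nearly linear growth,
Uhlenbeck structure}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C.~De Filippis, F.~De Filippis and
H\"ast\"o on the gradient H\"older continuity of vector-valued minimizers of
nonautonomous integrals at nearly linear growth. The Lipschitz bound comes from
comparing the suprema of the gradients of frozen solutions on consecutive dyadic
balls. Fractional Sobolev spaces, nonlinear potentials and higher integrability
are not used, and two dimensions need no separate treatment. The hypotheses are
weaker than the original ones and the exponents are explicit.
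\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{intro}

\noindent Schauder theory passes H\"older continuity from the coefficients of an
elliptic problem to the gradient of its solutions. The usual proof freezes the
coefficients on a small ball and transfers the oscillation decay of the frozen
gradient to the original one. The rate of this decay is governed by the
ellipticity ratio, that is, the quotient of the extreme eigenvalues of the
linearized operator. When the ratio is bounded the method reaches very general
nonautonomous functionals, see H\"ast\"o \& Ok \cite{HO}. When it grows with the
gradient, the known decay rates deteriorate too quickly to yield a gradient bound.
Some restriction is then unavoidable, both on the growth of the ratio, by
Marcellini \cite{Mar}, and on the interplay between coefficients and growth, by
Zhikov \cite{Zhi} and Esposito, Leonetti \& Mingione \cite{ELM}.

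Nonuniformly elliptic Schauder estimates were established by C.~De Filippis \&
Mingione \cite{DM1,DM3}. In \cite{DM2} they reached nearly linear growth, the
basic example being the Log-Double Phase energy
\begin{equation}\label{dp}
w\mapsto\int_\Omega |Dw|\log(1+|Dw|)+a(x)|Dw|^q\dx,
\qquad 0\le a(\cdot)\in C^{0,\alpha}(\Omega),
\end{equation}
with $1<q<1+\alpha/n$; see \cite{DP} for several phases and \cite{DDP} for bounded
minimizers. Recently C.~De Filippis, F.~De Filippis \& H\"ast\"o \cite{DDH}
treated a general class of vectorial integrals with Uhlenbeck structure,
\begin{equation}\label{fun}
\F(w;\Omega):=\int_\Omega f(x,Dw)\dx,\qquad f(x,z)=A(x,|z|),
\end{equation}
which also contains variable exponent energies whose exponent touches one. Here
$\Omega\subset\R^n$ is open and bounded, $n\ge2$, and $w$ takes values in $\R^N$,
$N\ge 1$. Our purpose is to give an elementary proof of their main result,
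\cite[Theorem 1.5]{DDH}.

\begin{definition}
We call $u\in W^{1,1}_{\rm loc}(\Omega,\R^N)$ a local minimizer of $\F$ if, on
each ball $B\Subset\Omega$, the energy $\F(u;B)$ is finite and is the least value
of $\F(\,\cdot\,;B)$ in $u+W^{1,1}_0(B,\R^N)$.
\end{definition}

\noindent For the model \eqref{dp} we recover \cite[Theorem 1.3]{DDH}, together
with the limiting exponent.

\begin{theorem}\label{mt.1}
If $\alpha\in(0,1]$ and $1<q\le1+\alpha/n$, then vector-valued local minimizers of
\eqref{dp} have locally H\"older continuous gradient.
\end{theorem}

\noindent The general statement is the following.

\begin{theorem}\label{mt}
Let $A$ be as in Section \ref{sa} and let $u$ be a local minimizer of \eqref{fun}.
Then $Du$ is locally H\"older continuous, and
\begin{equation}\label{main}
\|Du\|_{L^\infty(B_{r/2})}\le c\left(1+\mint_{B_r}f(x,Du)\dx\right)^{4n}
\end{equation}
for every ball $B_r\Subset\Omega$ with $r\le1$, where $c=c(n,N,\alpha,L)$.
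In particular, \cite[Theorem 1.5]{DDH} holds with
$\mu_{\max}=1+\alpha/(16n^3)$ and $\mathtt d=4n^2$.
\end{theorem}

\noindent The last sentence is explained and checked in Section \ref{class}. The
proof in \cite{DDH} goes through intrinsic Lipschitz estimates for nonuniformly
elliptic frozen problems, a fractional Caccioppoli inequality on level sets and a
nonlinear potential iteration. When $n=2$ and $\alpha\ge2/3$ it also needs a higher
integrability theorem and a further hypothesis. We replace this machinery with one
observation. Let $v_j$ solve the frozen system in the $j$-th dyadic ball $B^j$,
with boundary values $u$, and let $k_j$ be the supremum of $|Dv_j|$ on $B^{j+1}$.
De Giorgi's bound for the subsolution $|Dv_{j+1}|$, \emph{used at the level $k_j$},
gives
\begin{equation}\label{idea}
k_{j+1}\le k_j+cK^{n/2}
\left(\mint_{B^{j+1}}\big||Dv_{j+1}|-|Dv_j|\big|^2\dx\right)^{1/2},
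\end{equation}
where $K$ is the ellipticity ratio. The coefficient of $k_j$ is exactly one, so
these inequalities can be added up. No oscillation decay is involved, and $K$
enters only through a power. Near a point where $|Du|$ is almost maximal, $K$ is a
small power of that maximum and can be absorbed.

The ingredients around \eqref{idea} are known. The subsolution property is due to
Uhlenbeck \cite{Uhl}. Tracking the ellipticity ratio through De Giorgi's iteration
and absorbing it afterwards is the strategy of \cite{BM,DM1,DM2,DDH}. Inequality
\eqref{idea} combines the comparison of consecutive frozen solutions, as in Wang's
proof of the Schauder estimates \cite{Wang}, with recursively chosen levels in the
spirit of Kilpel\"ainen \& Mal\'y \cite{KM}. The oscillation estimate on spheres in
Section \ref{lip} is the classical one for monotone functions \cite{Man}; spheres
were used to gain a dimension in nonuniformly elliptic problems by Bella \&
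Sch\"affner \cite{BS}. The mollification argument in Section \ref{app} is of the
type found in \cite{Zhi,ELM}. Once $Du$ is bounded, its continuity follows as in
\cite[Section 7]{DDH} from the autonomous, uniformly elliptic theory of Diening,
Stroffolini \& Verde \cite{DSV}. This is the only result we quote beyond textbook
material, and it plays no part in the proof of \eqref{main}.

\subsubsection*{Outline of the paper}
Section \ref{pre} fixes notation and hypotheses, which are checked for the class of
\cite{DDH} and for \eqref{dp} in Section \ref{models}. Section \ref{trunc}
introduces a truncation of the integrand, and Section \ref{frozen} proves De
Giorgi's bound for frozen systems. The main argument is in Section \ref{lip}.
Section \ref{hol} passes from bounded to H\"older continuous gradients, and Section
\ref{app} removes the truncation.

\section{Preliminaries}\label{pre}

\subsection{Notation}
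Constants $c\ge1$ may change from line to line and, unless otherwise stated, depend
only on $n,N,\alpha,L$. Primes denote derivatives in the variable $t$, and suprema
of measurable functions are essential suprema. We write $\bar t:=\max\{t,1\}$ and
$(g)_B:=\mint_Bg\dx$.

\subsection{Uniformly elliptic autonomous integrals}
Let $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy
$\varphi(0)=\varphi'(0)=0$, $\varphi'>0$ on $(0,\infty)$ and, for some $C_0\ge1$
and $\beta\in(0,1]$,
\begin{equation}\label{phi}
\frac1{C_0}\le\frac{t\varphi''(t)}{\varphi'(t)}\le C_0,\qquad
|\varphi''(t+s)-\varphi''(t)|\le C_0\,\varphi''(t)\Big(\frac{|s|}t\Big)^\beta
\quad\text{if }|s|<\frac t2 .
\end{equation}
Put $\partial\varphi(z):=\varphi'(|z|)z/|z|$ and
$V(z):=(\varphi'(|z|)/|z|)^{1/2}z$. The map $V$ is a bijection of
$\R^{N\times n}$, and $|V(z)|^2\approx\varphi(|z|)$. By \cite[Lemma 2.4]{DSV},
\begin{equation}\label{V}
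\langle\partial\varphi(z)-\partial\varphi(\xi),z-\xi\rangle
\approx|V(z)-V(\xi)|^2\approx\frac{\varphi'(|z|+|\xi|)}{|z|+|\xi|}\,|z-\xi|^2 .
\end{equation}
By the excess decay in \cite[Theorem 6.4]{DSV}, there is $\sigma_0\in(0,1)$ such
that any $v$ minimizing $\int_{B_r}\varphi(|Dv|)\dx$ for its own boundary values
satisfies
\begin{equation}\label{dsv}
\mint_{B_\rr}|V(Dv)-(V(Dv))_{B_\rr}|^2\dx
\le C\Big(\frac\rr r\Big)^{\sigma_0}\mint_{B_r}\varphi(|Dv|)\dx
\end{equation}
on concentric balls $B_\rr\subset B_r$. The exponent $\sigma_0$ and the constants
in \eqref{V}--\eqref{dsv} depend only on $n,N,C_0,\beta$.

\subsection{Structural assumptions}\label{sa}
Fix $\alpha\in(0,1]$ and $L\ge1$, and set
\[
\eps:=\frac{\alpha}{16n^3}.
\]
We assume that $A(x,\cdot)\in C^1[0,\infty)\cap C^2(0,\infty)$, that $A$ and $A'$
are continuous on $\Omega\times[0,\infty)$, that $A(x,0)=0$, and that $A'(x,t)>0$
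for $t>0$. The three quantitative hypotheses control growth, ellipticity and
oscillation:
\begin{gather}
L^{-1}\le A'(x,1)\le L,\qquad A'(x,2t)\le LA'(x,t)\quad\text{for }t\ge1,
\label{H1}\\
L^{-1}\,\bar t^{\,-\eps}\le\frac{tA''(x,t)}{A'(x,t)}\le L\,\bar t^{\,\eps}
\quad\text{for }t>0,\label{H2}\\
|A'(x,t)-A'(y,t)|\le L|x-y|^\alpha\,\bar t^{\,\alpha/n}A'(y,\bar t)
\quad\text{if }|x-y|<\dist(y,\partial\Omega).\label{H3}
\end{gather}
In Section \ref{app} we also use superlinearity,
\begin{equation}\label{H4}
\lim_{t\to\infty}\ \inf_{x\in\Omega}A'(x,t)=\infty .
\end{equation}
In Section \ref{hol} we use that, for some $\beta\in(0,1]$ and every $M>0$, there is
$c_M$ with
\begin{equation}\label{H5}
|A''(x,t+s)-A''(x,t)|\le c_MA''(x,t)\Big(\frac{|s|}t\Big)^\beta
\quad\text{if }0<t<M,\ |s|<\frac t2 .
\end{equation}
Integrating \eqref{H2} from $t$ to $1$ gives
\begin{equation}\label{small}
L^{-1}t^L\le A'(x,t)\le Lt^{1/L}\qquad\text{for }0\le t\le1 .
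\end{equation}
Thus $A'(x,\cdot)$ increases strictly from $0$, and $f(x,\cdot)$ is strictly convex
and of class $C^1$.

\section{Models}\label{models}

\subsection{The class of \texorpdfstring{\cite{DDH}}{De Filippis, De Filippis and Hasto}}\label{class}
The hypotheses of \cite[Theorem 1.5]{DDH}, stated in \cite[Section 2.5]{DDH},
contain the smoothness and continuity of $A$ required above, condition \eqref{H5},
and the following, uniformly in $x$.
\begin{itemize}
\item[(a)] $A(x,1)\approx1$, the quotient $A(x,t)/t$ is almost increasing on
$(0,\infty)$, and $A(x,t)/t^\gamma$ is almost decreasing on $[1,\infty)$ for some
$\gamma>1$.
\item[(b)] $tg(t)\lesssim A(x,t)+1$, where $g$ is nondecreasing and unbounded, and
$g(t)\lesssim_\omega(1+t)^\omega$ for all $\omega>0$.
\item[(c)] For $|z|=t>0$ the eigenvalues of $\partial^2f(x,z)$ are positive, and the
ratio of any two of them is $\lesssim1+g(t)(1+t)^{\mu-1}$.
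\item[(d)] For some $\vartheta_*\in(0,\alpha/n)$, all balls $B\subset\Omega$ and all
$x,y\in B$,
\[
|A'(x,t)-A'(y,t)|\lesssim|B|^{\alpha/n}
\Big(1+\big(\inf_BA(\cdot,t)\big)^{\vartheta_*}\Big).
\]
\end{itemize}
The theorem asserts that, for some $\mu_{\max}>1$ and all $1\le\mu<\mu_{\max}$,
local minimizers have locally H\"older continuous gradient and satisfy
\begin{equation}\label{orig}
\|Du\|_{L^\infty(B_{r/4})}\le\frac c{r^{\mathtt d}}
\left(\int_{B_r}f(x,Du)\dx+1\right)^{\mathtt d}
\qquad\text{for }B_r\Subset\Omega,\ r<1 .
\end{equation}
Estimate \eqref{main} implies \eqref{orig} with $\mathtt d=4n^2$. It therefore
suffices to derive \eqref{H1}--\eqref{H4} from (a)--(d) when $1\le\mu<1+\eps$.

The eigenvalues in (c) are $A''$ and $A'/t$. So $A'>0$, and \eqref{H2} follows from
(b) with $\omega=1+\eps-\mu$. By (a) we have $A(x,0)=0$, and convexity gives
$A(x,t)\le tA'(x,t)\le A(x,2t)$. Together with (a) and (b) this yields \eqref{H1}
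and \eqref{H4}. Since $A'(y,\bar t)\gtrsim1$, it also yields
\[
1+A(y,t)^{\vartheta_*}\le1+\big(\bar t\,A'(y,\bar t)\big)^{\vartheta_*}
\lesssim\bar t^{\,\alpha/n}A'(y,\bar t).
\]
Now (d), with $B=B_s(y)$ and $s\downarrow|x-y|$, gives \eqref{H3}. The resulting $L$
depends only on the structural data. The remaining hypotheses of \cite{DDH} are not
needed. Among them are the monotonicity and oscillation conditions on the lowest
eigenvalue and the additional condition for $n=2$.

\subsection{Log-Double Phase}
Each of the functions $\Phi(t)=t\log(1+t)$ and $\Phi(t)=t^q$, with
$1<q\le1+\alpha/n$, satisfies
\[
\frac1{\log(e+t)}\lesssim_q\frac{t\Phi''(t)}{\Phi'(t)}\le1,
\qquad t|\Phi'''(t)|\le\Phi''(t).
\]
These bounds pass to $A(x,t)=t\log(1+t)+a(x)t^q$ and give \eqref{H1}, \eqref{H2},
and \eqref{H5} with $\beta=1$. Condition \eqref{H3} holds because
$t^{q-1}\le\bar t^{\,\alpha/n}$, and \eqref{H4} is clear. Hence Theorem \ref{mt.1}
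follows from Theorem \ref{mt}.

\section{Quadratic corrections}\label{trunc}

\noindent We cut off the coefficient $\fa(x,t):=A'(x,t)/t$ at both ends, a device
used for instance in \cite{DFTW}. For $T\ge1$ let
\[
\fa_T(x,t):=\fa\big(x,\min\{\max\{t,1/T\},T\}\big),\qquad
A_T(x,t):=\int_0^t\fa_T(x,s)s\ds .
\]

\begin{lemma}\label{ltr}
The function $A_T$ satisfies \eqref{H1}--\eqref{H3} with $2L$ in place of $L$,
second derivatives being taken for $t\ne T^{\pm1}$. For some $C_T=C_T(n,L,T)$ and
$x,y$ as in \eqref{H3},
\begin{equation}\label{CT}
C_T^{-1}\le\fa_T,\,A_T''\le C_T,\qquad
|A_T'(x,t)-A_T'(y,t)|\le C_T|x-y|^\alpha\,\bar t .
\end{equation}
Moreover,
\begin{align}
|A_T(x,t)-A(x,t)|&\le L/T&&\text{for }0\le t\le T,\label{close}\\
A'(x,s)(t-s)_+&\le A_T(x,t)&&\text{for }1\le s\le T,\ t\ge0.\label{coer}
\end{align}
\end{lemma}

\begin{proof}
We have $A_T'=A'$ on $[1/T,T]$, and on the two remaining intervals $A_T'$ is
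proportional to $t$. This gives \eqref{H2}. It also gives \eqref{H3} and the second
bound in \eqref{CT}: outside $[1/T,T]$, multiply \eqref{H3} at the nearest endpoint
$t_0$ by $t/t_0$. If $t\ge1$ and $s=\min\{t,T\}$, then
$\fa_T(x,2t)\le A'(x,2s)/s\le L\fa_T(x,t)$, whence \eqref{H1}. The first bound in
\eqref{CT} follows from \eqref{H1}, \eqref{H2} and \eqref{small}. Finally,
\eqref{close} holds because $0\le A',A_T'\le L$ on $[0,1/T]$, and \eqref{coer}
because $A_T'(x,\cdot)$ is increasing.
\end{proof}

\section{Frozen bounds at every level}\label{frozen}

\noindent Let $b\colon[0,\infty)\to(0,\infty)$ be continuous, piecewise $C^1$, and
constant near $0$ and near $\infty$. Set $b':=0$ at the finitely many corners, and
\[
b^\sharp(t):=b(t)+tb'(t),\qquad\bb(z):=b(|z|)z .
\]
We suppose that $\inf b^\sharp>0$. Then $\bb$ is the gradient of a convex function
and is Lipschitz and strongly monotone. Hence the Dirichlet problem for
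$\diver\bb(Dv)=0$ is solvable in $W^{1,2}$, and solutions lie in
$W^{2,2}_{\rm loc}$ by difference quotients. The only quantitative hypothesis
concerns large gradients: for some $m,\nu>0$ and $K\ge1$,
\begin{equation}\label{ell}
\nu\le b(t),\,b^\sharp(t)\le K\nu\qquad\text{for all }t>m .
\end{equation}

\begin{lemma}\label{dg}
Let $v\in W^{1,2}(B_r,\R^N)$ solve $\diver\bb(Dv)=0$. There is $c_0=c_0(n)\ge1$ such
that, for every $k\ge m$,
\[
\sup_{B_{r/2}}|Dv|\le k+c_0K^{n/2}\left(\mint_{B_r}(|Dv|-k)_+^2\dx\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Put $w:=|Dv|$ and $\zeta:=\eta^2(1-k/w)_+$, where
$0\le\eta\in C_c^\infty(B_1)$. The map $z\mapsto(1-k/|z|)_+z$ is Lipschitz, so
$\zeta D_sv\in W^{1,2}$ is an admissible test function in the differentiated system
\[
\diver\big(b(w)DD_sv+b'(w)D_sw\,Dv\big)=0 .
\]
Summing over $s=1,\dots,n$ we obtain
\begin{equation}\label{uh}
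\int_{\{w>k\}}\zeta\big[b(w)(|D^2v|^2-|Dw|^2)+b^\sharp(w)|Dw|^2\big]
+\langle\mathbb B Dw,wD\zeta\rangle\dx=0,
\end{equation}
where $\mathbb B:=b(w)(I-P)+b^\sharp(w)P$ and $P:=(Dv)^{\mathsf T}Dv/w^2$. The matrix
$P$ is symmetric and $0\le P\le I$, so $\nu I\le\mathbb B\le K\nu I$ on $\{w>k\}$. On
this set the square bracket is at least $\nu|Dw|^2$, because $|Dw|\le|D^2v|$, and
\[
wD\zeta=\eta^2(k/w)Dw+2\eta(w-k)D\eta .
\]
The weights $1-k/w$ and $k/w$ add up to one. Thus \eqref{uh} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{cacc}
\|\eta D(w-k)_+\|_{L^2}\le2K\|(w-k)_+D\eta\|_{L^2}\qquad\text{for all }k\ge m .
\end{equation}

We run De Giorgi's iteration to record the dependence on $K$. For $\ell>0$ let
\[
r_i:=\tfrac12+2^{-i-1},\qquad \ell_i:=k+(1-2^{-i})\ell,\qquad
Y_i:=\int_{B_{r_i}}(w-\ell_i)_+^2\dx .
\]
Let $\psi:=\eta(w-\ell_{i+1})_+$, with $\eta$ a cut-off between $B_{r_{i+1}}$ and
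$B_{r_i}$. The Sobolev and H\"older inequalities, followed by Chebyshev's inequality
and \eqref{cacc}, yield
\[
Y_{i+1}\le\int\psi^2\dx\le c(n)|\{\psi\ne0\}|^{2/n}\int|D\psi|^2\dx
\le c(n)16^iK^2\ell^{-4/n}Y_i^{1+2/n}.
\]
If $\ell^2\ge c(n)K^nY_0$ with $c(n)$ large enough, induction gives
$Y_i\le4^{-ni}Y_0\to0$. Hence $w\le k+\ell$ on $B_{1/2}$.
\end{proof}

\section{Uniform Lipschitz bounds}\label{lip}

\subsection{Summing the levels}
The next proposition is the precise form of \eqref{idea}. It does not assume that
$Du$ is bounded.

\begin{proposition}\label{key}
There is $c_*=c_*(n,\alpha)\ge1$ with the following property. Let $b$ be as in
Section \ref{frozen}, let $u\in W^{1,2}(B_\rr(y),\R^N)$, and let $y$ be a Lebesgue
point of $Du$. Suppose that some $G\in L^2(B_\rr(y),\R^{N\times n})$ with
$\diver G=0$ satisfies
\begin{equation}\label{pert}
|G-\bb(Du)|\le\frac{\nu}{c_*K^n}\Big(\frac{|x-y|}\rr\Big)^\alpha\max\{|Du|,m\}
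\qquad\text{a.e. in }B_\rr(y).
\end{equation}
Then
\begin{equation}\label{point}
|Du(y)|\le2m+2c_0K^{n/2}\left(\mint_{B_\rr(y)}(|Du|-m)_+^2\dx\right)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge0$ write $B^j:=B_{2^{-j}\rr}(y)$ and
$\|g\|_j:=(\mint_{B^j}g^2\dx)^{1/2}$, so that $\|g\|_{j+1}\le2^{n/2}\|g\|_j$. Let
$v_j\in u+W^{1,2}_0(B^j,\R^N)$ solve $\diver\bb(Dv_j)=0$, and set
\begin{gather*}
w:=\max\{|Du|,m\},\qquad w_j:=\max\{|Dv_j|,m\},\qquad e_j:=\|w-w_j\|_j,\\
k_j:=\sup_{B^{j+1}}w_j,\qquad\Gamma:=c_0K^{n/2},\qquad
\delta_j:=\frac{2^{-j\alpha}}{c_*K^n}\le1 .
\end{gather*}

\emph{Step 1: comparison.} For matrices $z,\xi$ of norms $t,s$, the Cauchy--Schwarz
inequality and \eqref{ell} give
\[
\langle\bb(z)-\bb(\xi),z-\xi\rangle\ge\big(tb(t)-sb(s)\big)(t-s)
\ge\nu\big(\max\{t,m\}-\max\{s,m\}\big)^2 .
\]
Both $G$ and $\bb(Dv_j)$ are divergence free. Testing with $u-v_j$ and using
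\eqref{pert}, we find
\[
\nu e_j^2\le\mint_{B^j}\langle\bb(Du)-G,Du-Dv_j\rangle\dx
\le\nu\delta_j\mint_{B^j}w(w+w_j)\dx\le\nu\delta_j\|w\|_j(2\|w\|_j+e_j).
\]
Since $\delta_j\le1$, it follows that
\begin{equation}\label{ej}
e_j\le2\sqrt{\delta_j}\,\|w\|_j .
\end{equation}

\emph{Step 2: iteration.} On $B^{j+1}$ we have $w_j\le k_j$, and therefore
$(w_{j+1}-k_j)_+\le|w_{j+1}-w_j|$ and $w\le k_j+|w-w_j|$. Applying Lemma \ref{dg} to
$v_0$ at level $m$, and to $v_{j+1}$ at level $k_j$, we get
\begin{gather*}
k_0\le Z+\Gamma e_0,\qquad\text{where }Z:=m+\Gamma\|w-m\|_0,\\
k_{j+1}\le k_j+\Gamma(e_{j+1}+2^{n/2}e_j),\qquad
\|w\|_{j+1}\le k_j+2^{n/2}e_j .
\end{gather*}
We add these inequalities and use \eqref{ej}:
\[
\|w\|_{j+1}\le Z+(1+2^{n/2})\Gamma\sum_{i=0}^je_i
\le Z+\frac{2c_0(1+2^{n/2})}{\sqrt{c_*}\,(1-2^{-\alpha/2})}\,\max_{i\le j}\|w\|_i .
\]
Choose $c_*$ so that the last fraction equals $1/2$. As $\|w\|_0\le Z$, induction
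gives $\|w\|_j\le2Z$ for all $j$. Letting $j\to\infty$ proves \eqref{point}.
\end{proof}

\subsection{The truncated system}
We apply Proposition \ref{key} twice, first to see that the gradient is bounded and
then to estimate it independently of $T$.

\begin{proposition}\label{lipp}
Let $B\Subset\Omega$ be a ball of radius at most one, let $T\ge1$, and let
$u\in W^{1,2}(B,\R^N)$ be a weak solution of
\begin{equation}\label{sys}
\diver\big(\fa_T(x,|Du|)Du\big)=0 .
\end{equation}
Then, for a.e. $x\in B$ and with $c=c(n,N,\alpha,L)$,
\begin{equation}\label{apriori}
|Du(x)|\le c\,\dist(x,\partial B)^{-4n^2}E^{4n},\qquad E:=\int_B(1+|Du|)\dx .
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $G:=\fa_T(x,|Du|)Du$. Note that
\begin{equation}\label{G}
|G-\fa_T(y,|Du|)Du|=|A_T'(x,|Du|)-A_T'(y,|Du|)| .
\end{equation}

\emph{Step 1: the gradient is locally bounded.} Let $y$ be a Lebesgue point of $Du$.
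Take $b=\fa_T(y,\cdot)$, $m=1$, $\nu=C_T^{-1}$ and $K=C_T^2$. By \eqref{CT} and
\eqref{G}, condition \eqref{pert} holds whenever $B_\rr(y)\subset B$ and $\rr$ is
below a threshold independent of $y$. Thus \eqref{point} gives
$Du\in L^\infty_{\rm loc}(B)$.

\emph{Step 2: an almost maximal point.} Let $\kappa:=4n^2$ and let $B'\Subset B$ be a
concentric ball. By Step 1,
\[
S:=\sup_{x\in B'}\ \dist(x,\partial B')^\kappa|Du(x)|<\infty .
\]
It suffices to prove $S\le cE^{4n}$ and then let $B'\uparrow B$. Assume $S>0$, and
pick a Lebesgue point $y\in B'$ of $Du$ at which the weighted gradient exceeds $S/2$.
From now on balls are centered at $y$. Set
\[
R:=\dist(y,\partial B')\le1,\qquad m:=|Du(y)|/4,\qquad M:=2^{\kappa+3}m .
\]
Then $S\le8R^\kappa m$, and $|Du|\le(2/R)^\kappa S\le M$ on $B_{R/2}$. If $m\le1$ we
are done, since $R^n\le cE$. So let $m>1$. We have to show that
\begin{equation}\label{goal}
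M\le c\,(R^{-n}E)^{4n}.
\end{equation}

\emph{Step 3: freezing.} Put $H:=A_T'(y,m)$ and $b(t):=\fa_T(y,\min\{t,M\})$, so that
$\bb(Du)=\fa_T(y,|Du|)Du$ on $B_{R/2}$. We use \eqref{H1}--\eqref{H3} for $A_T$. By
\eqref{H1} and monotonicity,
\begin{equation}\label{HH}
H\le A_T'(y,t)\le cH\qquad\text{for }m\le t\le M .
\end{equation}
Hence $H/M\le b\le cH/M$ on $[m,\infty)$. By \eqref{H2}, the quotient $b^\sharp/b$
lies between $(2LM^\eps)^{-1}$ and $2LM^\eps$. So \eqref{ell} holds with
\[
\nu:=\frac H{2LM^{1+\eps}},\qquad K:=cM^{2\eps}.
\]
For $\theta\in(0,1/8]$ define
\begin{equation}\label{rho}
\rr:=\theta R\,M^{-\frac1n-\frac{(2n+1)\eps}\alpha}\le\frac R8 .
\end{equation}
If $x\in B_{2\rr}$ and $t\le M$, then \eqref{H3} and \eqref{HH} give
\begin{equation}\label{oscA}
|A_T'(x,t)-A_T'(y,t)|\le c|x-y|^\alpha M^{\alpha/n}H
\le\frac{c\,\theta^\alpha H}{M^{(2n+1)\eps}}\Big(\frac{|x-y|}\rr\Big)^\alpha .
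\end{equation}
Since $HM^{-(2n+1)\eps}\le c\,\nu mK^{-n}$, we can fix $\theta=\theta(n,N,\alpha,L)$
so small that \eqref{pert} holds and the right-hand side of \eqref{oscA} is at most
$H/2$. Recalling that $|Du(y)|=4m$, we obtain from \eqref{point}
\[
m^2\le c_0^2K^n\mint_{B_\rr}(|Du|-m)_+^2\dx
\le c_0^2K^nM\mint_{B_\rr}(|Du|-m)_+\dx ,
\]
and therefore
\begin{equation}\label{s3}
M\le cM^{2n\eps}\mint_{B_\rr}(|Du|-m)_+\dx .
\end{equation}

\emph{Step 4: from the gradient to the oscillation.} Test \eqref{sys} with
$\eta(u-u(y))$, where $\eta$ is a cut-off between $B_\rr$ and $B_{2\rr}$:
\[
\int_{B_\rr}A_T'(x,|Du|)|Du|\dx\le\frac c\rr\int_{B_{2\rr}}A_T'(x,|Du|)|u-u(y)|\dx .
\]
By \eqref{HH} and \eqref{oscA}, on $B_{2\rr}$ the factor $A_T'(x,|Du|)$ is at most
$cH$, and it is at least $H/2$ where $|Du|\ge m$. So the average in \eqref{s3} is at
most $c\rr^{-1}\sup_{B_{2\rr}}|u-u(y)|$. In view of \eqref{rho},
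\begin{equation}\label{s4}
M^{1-\sigma}\le\frac cR\,\sup_{B_{R/4}}|u-u(y)|,\qquad
\sigma:=\frac1n+\frac{(4n+1)\eps}\alpha .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{sys}, each component $u^i$ solves a scalar
linear equation with the positive coefficient $\fa_T(x,|Du|)$, so it obeys the weak
maximum principle. Let $p:=n-\frac12>n-1$. Morrey's inequality on spheres gives, for
a.e. $s\in(R/4,R/2)$,
\[
\Big(\osc_{B_{R/4}}u^i\Big)^p\le\Big(\osc_{\partial B_s}u^i\Big)^p
\le cR^{p-n+1}\int_{\partial B_s}|Du|^p\,{\rm d}\mathcal H^{n-1}.
\]
Averaging in $s$ and using \eqref{s4}, we find
\[
M^{p(1-\sigma)}\le cR^{-n}\int_{B_{R/2}}|Du|^p\dx\le cM^{p-1}R^{-n}E,
\]
that is, $M^{1-p\sigma}\le cR^{-n}E$. Since $p(4n+1)\le4n^2$,
\[
1-p\sigma\ge\frac1{2n}-\frac{4n^2\eps}\alpha=\frac1{4n},
\]
and \eqref{goal} follows.
\end{proof}

\section{Gradient H\"older continuity}\label{hol}

\noindent On bounded sets of gradients the problem is uniformly elliptic, and the
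classical perturbation argument applies.

\begin{proposition}\label{holp}
If a local minimizer $u$ of $\F$ is locally Lipschitz, then $Du$ is locally H\"older
continuous.
\end{proposition}

\begin{proof}
Let $B_R\Subset\Omega$ with $R\le1$, and let $M\ge1$ bound $|Du|$ on $B_R$. Fix
$y\in B_{R/2}$. The constants $C$ below may depend on $M$ and on \eqref{H5}, but not
on $y$. Define $\varphi$ by
\[
\varphi(0)=\varphi'(0)=0,\qquad\varphi''(t):=A''(y,\min\{t,M\}).
\]
Then $\varphi=A(y,\cdot)$ on $[0,M]$. For $t\ge M$ the quotient $\varphi'(t)/t$ is a
convex combination of $A'(y,M)/M$ and $A''(y,M)$, which both lie in $[1/C,C]$. With
\eqref{H2} this gives the first condition in \eqref{phi}. The second follows from
\eqref{H5}, because replacing $t$ and $t+s$ by their minima with $M$ does not
increase the relative increment $|s|/t$. By \eqref{small} we also have
$\varphi'(t)/t\ge\min\{t,1\}^{L-1}/C$, so \eqref{V} implies
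\begin{equation}\label{inv}
|z-\xi|\le C|V(z)-V(\xi)|+C|V(z)-V(\xi)|^{2/(L+1)} .
\end{equation}

For $r\le R/2$ let $v$ minimize $\int_{B_r(y)}\varphi(|Dv|)\dx$ in
$u+W^{1,2}_0(B_r(y),\R^N)$. By minimality, the averages of $\varphi(|Dv|)$ and of
$|Dv|$ over $B_r(y)$ are at most $C$. The fields $\partial\varphi(Dv)$ and
$\partial f(x,Du)$ are divergence free and belong to $L^2$, and
$\partial\varphi(Du)=\partial f(y,Du)$. Hence \eqref{V} and \eqref{H3} give
\[
\mint_{B_r(y)}|V(Du)-V(Dv)|^2\dx
\le C\mint_{B_r(y)}\langle\partial f(y,Du)-\partial f(x,Du),Du-Dv\rangle\dx
\le Cr^\alpha .
\]
Let $\rr:=r^{1+\alpha/(2n)}$, and define $\xi$ by $V(\xi)=(V(Dv))_{B_\rr(y)}$. By
\eqref{dsv},
\[
\mint_{B_\rr(y)}|V(Du)-V(\xi)|^2\dx
\le C\Big(\frac r\rr\Big)^nr^\alpha+C\Big(\frac\rr r\Big)^{\sigma_0}
\le C\rr^{\frac{\alpha\sigma_0}{2n+\alpha}} .
\]
By \eqref{inv} and Jensen's inequality,
\[
\mint_{B_\rr(y)}|Du-\xi|\dx\le C\rr^{\beta_*},\qquad
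\beta_*:=\frac{\alpha\sigma_0}{(2n+\alpha)(L+1)} .
\]
This holds for all $y\in B_{R/2}$ and all small $\rr$. Campanato's criterion
\cite[Chapter 2]{Giu} now gives $Du\in C^{0,\beta_*}_{\rm loc}(B_{R/2})$.
\end{proof}

\section{Approximation and proof of Theorem \ref{mt}}\label{app}

\noindent Let $u$ be a local minimizer of $\F$ and let $B=B_r\Subset\Omega$ with
$r\le1$. For small $\tau>0$ let $\phi_\tau$ be a standard mollifier supported in
$B_\tau(0)$, and set
\[
\tilde u_\tau:=\phi_\tau*u,\qquad
T=T(\tau):=\tau^{-1}+\|D\tilde u_\tau\|_{L^\infty(B)} .
\]
As $\tau\to0$ we have $T\to\infty$, while the absolute continuity of the integral
gives
\[
\tau^nT\le\tau^{n-1}+c\,\sup_{y\in B}\int_{B_\tau(y)}|Du|\dx\to0 .
\]
Hence $\omega_\tau:=L\tau^\alpha T^{\alpha/n}\to0$.

\subsubsection*{Energy of the mollified maps}
For $y\in B$ put $\Psi(t):=\int_0^t\inf_{x\in B_\tau(y)}A'(x,s)\ds$. This function
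is convex and nondecreasing, and $\Psi\le A(x,\cdot)$ for $x\in B_\tau(y)$.
Integrating \eqref{H3} gives
\[
A(y,t)\le\Psi(t)+\omega_\tau\big(A(y,t)+L\big)\qquad\text{for }t\le T .
\]
We take $t=|D\tilde u_\tau(y)|$ and apply Jensen's inequality to $\Psi$:
\[
(1-\omega_\tau)f(y,D\tilde u_\tau(y))\le\big(\phi_\tau*f(\cdot,Du)\big)(y)
+L\omega_\tau .
\]
Integration over $B$ yields $\limsup_{\tau\to0}\F(\tilde u_\tau;B)\le\F(u;B)$.

\subsubsection*{The approximating minimizers}
Let $u_\tau$ minimize $w\mapsto\int_BA_T(x,|Dw|)\dx$ in
$\tilde u_\tau+W^{1,2}_0(B,\R^N)$. By \eqref{CT} it exists and solves \eqref{sys}.
Comparing it with $\tilde u_\tau$ and using \eqref{close}, we get
\begin{equation}\label{en}
\limsup_{\tau\to0}\int_BA_T(x,|Du_\tau|)\dx\le\F(u;B).
\end{equation}
By \eqref{coer}, for every $s\ge1$,
\begin{equation}\label{equi}
\limsup_{\tau\to0}\int_B(|Du_\tau|-s)_+\dx\le\frac{\F(u;B)}{\inf_\Omega A'(\cdot,s)} .
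\end{equation}
In view of \eqref{H4}, the gradients $Du_\tau$ are equi-integrable along any sequence
$\tau\to0$. Since $\tilde u_\tau\to u$ in $W^{1,1}(B,\R^N)$, a subsequence of
$u_\tau$ converges weakly in $W^{1,1}$ to some $\hat u\in u+W^{1,1}_0(B,\R^N)$.
Proposition \ref{lipp} and \eqref{equi} with $s=1$ bound $Du_\tau$ locally in $B$,
uniformly in $\tau$. In the limit,
\begin{equation}\label{lim}
|D\hat u(x)|\le c\,\dist(x,\partial B)^{-4n^2}\big(|B|+\F(u;B)\big)^{4n}
\qquad\text{for a.e. }x\in B .
\end{equation}

\subsubsection*{Proof of Theorem \ref{mt}}
On any ball $B'\Subset B$ we have $|Du_\tau|\le T$ for small $\tau$. Weak lower
semicontinuity, \eqref{close} and \eqref{en} then give, along the subsequence,
\[
\F(\hat u;B')\le\liminf_{\tau\to0}\F(u_\tau;B')\le\F(u;B).
\]
Letting $B'\uparrow B$ we find $\F(\hat u;B)\le\F(u;B)$. By minimality and strict
convexity, $\hat u=u$. Thus \eqref{lim} gives \eqref{main}, and Proposition
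\ref{holp} shows that $Du$ is locally H\"older continuous. \qed

\begin{remark}
Assumption \eqref{H5} served only to quote \eqref{dsv}. A recent preprint of Ok
\cite[Theorem 1.1]{Ok} proves this decay under the first condition in \eqref{phi}
alone. With that result in place of \cite[Theorem 6.4]{DSV}, assumption \eqref{H5}
can be deleted from Theorem \ref{mt}.
\end{remark}

\end{document}
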